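# Classification of Courant algebroids without exactness or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li-Bland proved that $AV$-Courant algebroids are classified by $H^3(A,V)$. We extend this to Courant algebroids with a vector-valued pairing, with no exactness or constant-rank hypothesis. In particular, we extend the Ševera–Bressler–Chen–Stiénon–Xu classification from regular Courant algebroids to all Courant algebroids. In the singular case a new obstruction precedes the Pontryagin class. We show that it can be nonzero, and that it vanishes under a codimension condition on the singularities. We also prove that every exact $E$-Courant algebroid is an omni-Lie algebroid.

## 1. Introduction

### Known results

* Li-Bland [LB], extending Ševera [S], classified the Courant-type extensions $0\to V\otimes A^*\to E\to A\to0$ by $H^3(A,V)$. Here $A$ is a Lie algebroid and $V$ is an $A$-module.
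* Ševera [S] and Bressler [B] classified transitive Courant algebroids, and Chen, Stiénon and Xu [CSX] classified those whose anchor has constant rank. The data are a quadratic Lie algebroid with vanishing Pontryagin class and a 3-form.
* Chen, Liu and Sheng [CLS] proved that an exact $E$-Courant algebroid *with an isotropic splitting* is an omni-Lie algebroid. They described the general exact one as a twist by a Leibniz 2-cocycle; see also [CDY, §8.2].
* For singular anchors, Roytenberg [R] constructed the quotient Lie–Rinehart algebra and the twists by 3-forms. Liu, Sheng and Xu [LSX] attached a Pontryagin class to a given pre-Courant bracket. Pym and Safronov [PS] identified twisted Courant algebroids with 2-shifted symplectic $L_\infty$-algebroids.

To my knowledge, it was not known which singular Lie–Rinehart algebras come from Courant algebroids, or from how many.

### What is new

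* **Theorem 1** classifies vector-valued Courant extensions of an arbitrary Lie–Rinehart algebra by a four-term exact sequence. Li-Bland's theorem is a case in which the third term is zero.
* **Theorem 2** computes the answer in constant rank. It classifies non-exact $AV$-Courant algebroids and removes the splitting hypothesis of [CLS].
* **Theorem 3** extends the classification of [CSX] to every Courant algebroid and exhibits an obstruction that is absent in constant rank.

As in [B, CSX], the classification is relative to the underlying Lie-theoretic object. We do not list those objects.

## 2. The main theorem

Let $M$ be a connected manifold and $R=C^\infty(M)$. Unadorned $\operatorname{Hom}$ and tensor products are over $R$. Let $L$ be a Lie–Rinehart algebra over $R$ with anchor $a$, and let $V$ be an $L$-module. Neither is assumed projective.

Let $C^k$ be the space of alternating $\mathbb R$-multilinear maps $L^k\to V$. It carries the Chevalley–Eilenberg operators $d,\iota_X,\mathcal L_X$, which obey Cartan's identities. Fix an $R$-submodule
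$$W\subset\operatorname{Hom}(L,V)\quad\text{with}\quad dV\subset W,\qquad \mathcal L_XW\subset W\quad(X\in L).$$

A **metric extension** is an exact sequence of $R$-modules $0\to W\to E\xrightarrow{p}L\to0$ with a symmetric $R$-bilinear pairing $E\times E\to V$ such that $\langle w,e\rangle=w(pe)$ for $w\in W$. In any metric extension,
$$pe=0\ \text{ and }\ \langle e,\cdot\rangle=0\quad\Longrightarrow\quad e=0.\tag{1}$$

A **pre-bracket** on $E$ is an $\mathbb R$-bilinear bracket satisfying

* (C1) $p[e,e']=[pe,pe']$;
* (C2) $\mathcal L_{pe}\langle e',e''\rangle=\langle[e,e'],e''\rangle+\langle e',[e,e'']\rangle$;
* (C3) $[e,e']+[e',e]=d\langle e,e'\rangle$.

The Leibniz rule for $[e,fe']$ follows from (C1), (C2) and (1). A **Courant extension** is a metric extension with a pre-bracket whose Jacobiator
$$J(e,e',e'')=[e,[e',e'']]-[[e,e'],e'']-[e',[e,e'']]$$
vanishes. Isomorphisms are required to induce the identity on $W$ and $L$. Let $\operatorname{Cour}(L,V,W)$ be the set of isomorphism classes.

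Li-Bland's algebroids are the case $L=\Gamma(A)$, $W=\operatorname{Hom}(L,V)$.

Every ordinary Courant algebroid is also a Courant extension, as is every $E$-Courant algebroid of [CLS] after doubling its pairing. To see this, let $W$ be the submodule generated by the elements $Dv$, where $\langle Dv,e\rangle=\rho(e)v$ and $\rho$ is the anchor. We have $\rho D=0$, and invariance and nondegeneracy of the pairing give $[e,Dv]=D(\rho(e)v)$. So $W$ is an isotropic two-sided ideal. The quotient $L$ is a Lie–Rinehart algebra acting on $V$, and $W$ embeds in $\operatorname{Hom}(L,V)$ by nondegeneracy.

### The cohomology

Put $\Omega^0_W=V$ and
$$\Omega^k_W=\{\omega\in C^k:\ \omega(X_1,\dots,X_{k-1},\cdot)\in W\text{ for all }X_i\in L\}.$$
These forms are $R$-multilinear. By induction on $k$, the identities $\iota_Y\mathcal L_X=\mathcal L_X\iota_Y-\iota_{[X,Y]}$ and $\iota_Xd=\mathcal L_X-d\iota_X$ show that $\mathcal L_X$ and $d$ preserve $\Omega_W^\bullet$. Write $H^\bullet_W$ for its cohomology. For subbundles $W$, this complex appears in [CLS, §3].

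### Quadratic classes

Choose a surjection $q:P\to L$ from a projective module. Elements of $P$ act through $q$, and we regard $W$ as a submodule of $\operatorname{Hom}(P,V)$. For $u\in\operatorname{Hom}(P,W)$ put $u^{\rm sym}(x,y)=u(x)(y)+u(y)(x)$. Define
$$\mathcal G=\{g\in\operatorname{Hom}(S^2P,V):\ g(k,\cdot)\in W\text{ for all }k\in\ker q\},$$
$$N=\mathcal G/\{u^{\rm sym}\}\ \subset\ \widehat N=\operatorname{Hom}(S^2P,V)/\{u^{\rm sym}\},\qquad Q=\operatorname{Hom}(P,V)/W.$$
Let $\mathfrak S$ be the middle homology of the complex
$$\operatorname{Hom}(\Lambda^3P,V)\longrightarrow\operatorname{Hom}(\Lambda^2P,Q)\longrightarrow\operatorname{Hom}(P,\widehat N).\tag{2}$$
The first map sends $H$ to $(x,y)\mapsto H(x,y,\cdot)\bmod W$. The second sends $\vartheta$ to the map that takes $x$ to the symmetrization of any $R$-linear lift $P\to\operatorname{Hom}(P,V)$ of $\vartheta(x,\cdot)$.

Choose a connection $\nabla:P\times P\to P$ such that $[x,y]_P=\nabla_xy-\nabla_yx$ lifts the bracket of $L$. Some connection exists because $P$ is a summand of a free module. Its failure to lift the bracket is an $R$-linear map $\Lambda^2P\to L$. Lifting this map to $P$ and subtracting half of it gives $\nabla$.

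For $g\in\mathcal G$ define
$$(\mathcal L_xg)(y,z)=\mathcal L_x(g(y,z))-g([x,y]_P,z)-g(y,[x,z]_P),$$
$$\theta_g(x,y)(z)=\tfrac12\big((\nabla_xg)(y,z)-(\nabla_yg)(x,z)+(\nabla_zg)(x,y)\big)+g(\nabla_zx,y).$$
(Writing Courant brackets through a connection is an idea found in [V].) Direct substitution shows that $\theta=\theta_g$ solves
$$\theta(x,y)(z)+\theta(x,z)(y)=(\mathcal L_xg)(y,z),\qquad \theta(x,y)+\theta(y,x)=d(g(x,y)).\tag{3}$$

The map $\theta_g$ is $R$-linear in $y$ and $z$, and it is skew in $x,y$ modulo $W$. It therefore defines $\bar\theta_g\in\operatorname{Hom}(\Lambda^2P,Q)$. By (3), the second map of (2) sends $\bar\theta_g$ to $x\mapsto[\mathcal L_xg]$.

Call $[g]\in N$ **invariant** if $[\mathcal L_xg]=0$ in $\widehat N$ for all $x$. Let $N^L$ be the space of invariant classes, and set
$$\sigma:N^L\to\mathfrak S,\qquad\sigma[g]=[\bar\theta_g].$$
We check below that these definitions do not depend on the representative $g$.

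**Theorem 1.** *The set $\operatorname{Cour}(L,V,W)$ is a real vector space, and there is an exact sequence*
$$0\to H^3_W\to\operatorname{Cour}(L,V,W)\to\ker\big(\sigma:N^L\to\mathfrak S\big)\xrightarrow{\ \operatorname{Pont}\ }H^4_W .$$
*The middle map records the underlying metric extension. The map $\operatorname{Pont}$ takes the class of the Jacobiator of any pre-bracket on it.*

In Li-Bland's case take $P=L$. Every symmetric form is then some $u^{\rm sym}$, so $N=0$ and $\operatorname{Cour}=H^3(A,V)$.

## 3. Proof of Theorem 1

**Lemma 1.** *Isomorphism classes of metric extensions correspond bijectively to $N$.*

*Proof.* Given $E$, lift $q$ to an $R$-linear map $s:P\to E$ and put $g(x,y)=\langle sx,sy\rangle$. For $k\in\ker q$ we have $g(k,\cdot)=sk\in W$, so $g\in\mathcal G$. Replacing $s$ by $s+u$, with $u\in\operatorname{Hom}(P,W)$, adds $u^{\rm sym}$ to $g$.

Conversely, given $g\in\mathcal G$, equip $P\oplus W$ with the pairing
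$$\langle x+w,y+w'\rangle=g(x,y)+w(y)+w'(x).$$
The elements that map to $0\in L$ and are orthogonal to everything form the submodule $I=\{k-g(k,\cdot):k\in\ker q\}$. The quotient $E_g=(P\oplus W)/I$ is a metric extension with form $g$. If $g$ comes from $(E,s)$, then $x+w\mapsto sx+w$ induces an isomorphism $E_g\to E$. ∎

**Lemma 2.** *Pre-brackets on $E_g$ correspond bijectively to $\mathbb R$-bilinear solutions $\theta:P\times P\to W$ of (3), through*
$$[x+w,y+w']=[x,y]_P+\theta(x,y)+\mathcal L_xw'-\iota_ydw.\tag{4}$$
*They exist if and only if $\bar\theta_g$ lies in the image of the first map of (2). In that case they form an affine space over $\Omega^3_W$, where $H$ acts by adding $H(pe,pe',\cdot)$ to $[e,e']$.*

*Proof.* For any pre-bracket, (C1) and (C2) give $[e,w]=\mathcal L_{pe}w$. Then (C3) gives $[w,e]=-\iota_{pe}dw$. So (4) holds with $\theta(x,y)=[sx,sy]-s[x,y]_P\in W$. On $s(P)$, axioms (C2) and (C3) are the equations (3).

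Conversely, given a solution $\theta$, formula (4) defines a bracket on $P\oplus W$ satisfying (C1). It also satisfies (C2) and (C3): the terms involving elements of $W$ agree by Cartan's identities, and the remaining terms agree by (3). By (C1) and (C2), $I$ is a left ideal. By (C3) it is two-sided, so the bracket descends to $E_g$.

Two $\operatorname{Hom}(P,V)$-valued solutions of (3) differ by an alternating trilinear form that is $R$-linear in its last argument, hence in all three. So these solutions are exactly $\theta_g+H$ with $H\in\operatorname{Hom}(\Lambda^3P,V)$. Asking that the solution be $W$-valued gives the remaining assertions. ∎

The extension $E_0$ has the pre-bracket $\theta=0$, and $E_{u^{\rm sym}}\cong E_0$. Hence $\bar\theta_{u^{\rm sym}}$ lies in the image of the first map of (2). Since $\theta_g$ is linear in $g$, invariance and $\sigma$ are well defined on classes, and $\sigma$ is linear. Moreover, **$\ker\sigma$ is the set of metric extensions that admit a pre-bracket**. In particular it does not depend on $P$ or $\nabla$.

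For $h\in C^3$, equip $L\oplus C^1$ with the pairing $\xi(Y)+\eta(X)$ and the twisted Dorfman bracket
$$[X+\xi,Y+\eta]_h=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+h(X,Y,\cdot).$$
It satisfies (C1)–(C3). We use two standard consequences of Cartan's identities (see the appendix of [LB], which has the opposite sign for $h$):
$$J_h(X+\xi,Y+\eta,Z+\zeta)=dh(X,Y,Z,\cdot),\qquad [e^\beta e,e^\beta e']_h=e^\beta[e,e']_{h+d\beta}.\tag{5}$$
Here $\beta\in C^2$ and $e^\beta(X+\xi)=X+\xi+\iota_X\beta$.

The next lemma uses a splitting that is only $\mathbb R$-linear, so it needs no regularity.

**Lemma 3.** *Let $E$ be a metric extension with a pre-bracket. There are $h\in C^3$ and an isometric, bracket-preserving $\mathbb R$-linear embedding $i:E\to(L\oplus C^1,[\ ,\ ]_h)$. The form $dh$ lies in $\Omega^4_W$, and*
$$J(e,e',e'')=dh(pe,pe',pe'',\cdot).$$

*Proof.* Choose an $\mathbb R$-linear section $r$ of $p$, and put
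$$i(e)=pe+\langle e,r(\cdot)\rangle-\tfrac12\langle rpe,r(\cdot)\rangle .$$
This map is the identity on $W$ and covers the identity of $L$, so it is injective. It is isometric because $\langle e-rpe,\,e'-rpe'\rangle=0$.

By (C1), $\Delta(e,e')=i[e,e']-[ie,ie']_0$ lies in $C^1$. The expression $\langle\Delta(e,e'),ie''\rangle$ is skew in $e,e'$ by (C3), and skew in $e',e''$ by (C2). It depends on $e''$ only through $pe''$. Hence it equals $h(pe,pe',pe'')$ for some $h\in C^3$, and $i[e,e']=[ie,ie']_h$.

By (C1) and the Jacobi identity in $L$, the Jacobiator $J$ takes values in $W$. Now (5) gives the formula for $J$, and therefore $dh\in\Omega^4_W$. ∎

*Proof of Theorem 1.* The closed form $dh$ is determined by $J$. Twisting the pre-bracket by $H\in\Omega^3_W$ replaces $h$ by $h+H$. So $\operatorname{Pont}[g]=[dh]\in H^4_W$ is well defined on $\ker\sigma$. It vanishes exactly when some pre-bracket on $E_g$ satisfies the Jacobi identity. The pre-brackets that do so then form an affine space over the closed forms in $\Omega^3_W$.

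The automorphisms of a metric extension are the maps $e\mapsto e+\iota_{pe}\beta$ with $\beta\in\Omega^2_W$. By (4),
$$[e+\iota_X\beta,\ e'+\iota_Y\beta]=[e,e']+\iota_{[X,Y]}\beta+d\beta(X,Y,\cdot),\qquad X=pe,\ Y=pe'.$$
So they change the bracket exactly by the twists $d\beta$. Every nonempty fibre of $\operatorname{Cour}\to\ker\sigma$ is therefore a torsor under $H^3_W$.

It remains to check linearity. The pairs $(g,\theta)$ satisfying (3) form a vector space. In Lemma 3 take $r=sr_0$, where $r_0$ is a fixed $\mathbb R$-linear section of $q$. Then $irX=X+\frac12g(r_0X,r_0\,\cdot)$ and
$$h(X,Y,Z)=g([r_0X,r_0Y]_P,r_0Z)+\theta(r_0X,r_0Y)(Z)-\langle[irX,irY]_0,irZ\rangle .$$
This is linear in $(g,\theta)$. So $\operatorname{Pont}$ is linear, and the pairs with $dh=0$ form a subspace $\mathcal Z$. Replacing $s$ by $s+u$ adds to $(g,\theta)$ the pair
$$\big(u^{\rm sym},\ \ \mathcal L_xu(y)-\iota_ydu(x)-u([x,y]_P)\big),$$
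which depends only on $u$, and linearly. Thus $\operatorname{Cour}$ is the quotient of $\mathcal Z$ by a linear subspace. The maps $[H]\mapsto[(0,H)]$ and $[(g,\theta)]\mapsto[g]$ are linear, and the sequence is exact by the first two paragraphs. ∎

## 4. The constant-rank case

From now on we often identify a vector bundle with its module of sections.

**Theorem 2.** *Let $L=\Gamma(B)$ for a Lie algebroid $B$, let $V$ be a representation of $B$, and take $P=L$.*

**(a)** *$Q$ is an $L$-module, and there is an exact sequence*
$$H^2(B,V)\to H^1(B,Q)\to\operatorname{Cour}(L,V,W)\to H^3(B,V)\to H^2(B,Q).$$

**(b)** *Let $0\to\mathfrak g\to B\to A\to0$ be an extension of Lie algebroids, $V$ an $A$-module, and $W=\Gamma(V\otimes A^*)$. There is an exact sequence*
$$0\to H^3(A,V)\to\operatorname{Cour}(L,V,W)\to\Gamma(S^2\mathfrak g^*\otimes V)^B\to H^4(A,V).$$
*The last map is $g\mapsto-\frac12[g(F\wedge F)]$, where $F$ is the curvature of any splitting $A\to B$.*

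**(c)** *Let $B=\mathfrak DV$ be the Lie algebroid of derivations of $V$, and let $W=\Gamma(\mathfrak JV)$ be the module of 1-jets, embedded by $j^1v\mapsto dv$. Then $\operatorname{Cour}(L,V,W)=0$. Consequently, every exact $E$-Courant algebroid*
$$0\to\mathfrak JV\to\mathcal K\to\mathfrak DV\to0$$
*in the sense of [CLS] is isomorphic to the omni-Lie algebroid $\mathfrak DV\oplus\mathfrak JV$.*

Part (b) classifies the structures obtained from Li-Bland's definition by requiring only that his sequence be a complex, exact at both ends. For a regular foliation $A\subset TM$ and trivial coefficients it recovers [S, B, CSX]. Over a point, with $V=\mathbb R$ and $W=0$, part (a) is a known sequence for invariant forms on a Lie algebra [NW].

*Proof.* (a) We have $\mathcal L_{fX}\xi-f\mathcal L_X\xi=df\otimes\xi(X)$ and $df\otimes v=d(fv)-f\,dv\in W$. So $Q$ is an $L$-module.

For $\omega\in\Omega^{k+1}(B,V)$ define $\bar\omega\in\Omega^k(B,Q)$ by $\bar\omega(X_1,\dots,X_k)=\omega(X_1,\dots,X_k,\cdot)\bmod W$. This is a chain map, because the formulas for $\overline{d\omega}$ and $d\bar\omega$ differ only by $\pm d(\omega(X_0,\dots,X_k))\in W$. Its cone is
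$$K^n=\Omega^n(B,V)\oplus\Omega^{n-2}(B,Q),\qquad\delta(\omega,\varphi)=(d\omega,-d\varphi-\bar\omega).$$
It suffices to prove $\operatorname{Cour}\cong H^3(K)$.

In Lemma 3 take $r$ to be $R$-linear. Then $i$ and $h$ are $R$-linear, and
$$i(E)=E_{h,\varphi}:=\{X+\xi\in L\oplus\operatorname{Hom}(L,V):\ \bar\xi=\varphi(X)\},$$
where $\varphi(X)=\frac12g(X,\cdot)\bmod W$. For any $(h,\varphi)\in K^3$, the module $E_{h,\varphi}$ is a metric extension. Since $\iota_Yd\xi\equiv\mathcal L_Y\xi\pmod W$, it is closed under $[\ ,\ ]_h$ if and only if $d\varphi+\bar h=0$. By (5) it is then a Courant extension if and only if $dh=0$.

An isomorphism $E_{h,\varphi}\to E_{h',\varphi'}$ is an isometry inducing the identity on $W$ and $L$. It is therefore the restriction of $e^\beta$ for some $\beta\in\Omega^2(B,V)$. By (5), $e^\beta$ is such an isomorphism exactly when $(h,\varphi)-(h',\varphi')=\delta(\beta,0)$. All coboundaries have this form, since $\delta(\beta,\bar\xi)=\delta(\beta+d\xi,0)$. Finally, $(h,\varphi)$ is linear in $(g,\theta)$, so the bijection is linear.

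(b) Here $\Omega_W^\bullet=\Omega^\bullet(A,V)$. Restriction to $\mathfrak g$ identifies $Q$ with $\Gamma(\mathfrak g^*\otimes V)$, and $N=\widehat N$ with $\Gamma(S^2\mathfrak g^*\otimes V)$. Invariance becomes $B$-invariance.

Choose a splitting $B=A\oplus\mathfrak g$. Then (2) is part of the weight-three component of
$$\Lambda A^*\otimes(\Lambda\mathfrak g^*\otimes S\mathfrak g^*)\otimes V,$$
with the Koszul differential on the middle factor. That factor has homology only in weight zero, so $\mathfrak S=0$.

Extend an invariant $g$ to $B$ by $g(A,\cdot)=0$, and let $\theta$ be a $W$-valued solution of (3). On sections of $A$ the right-hand sides of (3) vanish, so $\theta$ restricts to a 3-form on $A$. After subtracting this form, $\theta(X,Y)=0$ for $X,Y\in\Gamma(A)$.

Apply Lemma 3 with $r=s$. We get $iX=X$ and $h(X,Y,\cdot)=\frac12g(F(X,Y),\cdot)$, where $F(X,Y)=[X,Y]_B-[X,Y]_A$. Writing $F_{jk}=F(X_j,X_k)$, we obtain
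$$dh(X_1,\dots,X_4)=-g(F_{12},F_{34})+g(F_{13},F_{24})-g(F_{14},F_{23}).$$
This is $-\frac12g(F\wedge F)$. Now apply Theorem 1.

(c) The identity $\mathbb 1\in\Gamma(\mathfrak DV)$ is central and acts as the identity on $V$. So $d\iota_{\mathbb 1}+\iota_{\mathbb 1}d=\mathrm{id}$ on $\Omega_W^\bullet$, and $H^3_W=0$. Also $\mathcal L_{\mathbb 1}g=g$ for every $g$, so $N^L=0$. By Theorem 1 the only class is $(g,\theta)=(0,0)$, which is the omni-Lie algebroid. ∎

## 5. Arbitrary Courant algebroids

We now treat ordinary Courant algebroids. These are pseudo-Euclidean vector bundles $E$ with a Dorfman bracket and an anchor $\rho:E\to TM$, whose rank may jump.

Take $V=R$, $L$ finitely generated, and $W=a^*\Omega^1(M)$. The complex $\Omega_W^\bullet$ depends only on the singular foliation $\mathcal F=a(L)$. It consists of the forms $\omega$ on $\mathcal F$ such that each $\omega(X_1,\dots,X_{k-1},\cdot)$ is the restriction of a smooth 1-form on $M$. We denote it by $\Omega^\bullet_{\mathcal F}$ and its cohomology by $H^\bullet_{\mathcal F}$.

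The regular theory uses the metric on $\ker a$. We use the *inverse* metric, which pushes forward to $L$. Let $t\in L\otimes L$ be symmetric. Choose $q:P\to L$ with $P$ finitely generated projective, put $b=aq$, and lift $t$ to a symmetric tensor $\tau$, viewed as a map $P^*\to P$. Call $t$ **nondegenerate** if

* (N1) $(a\otimes1)t=0$;
* (N2) there are $g\in\mathcal G$, viewed as a map $P\to P^*$, and $v\in\operatorname{Hom}(\mathfrak X(M),P)$ with $q(1-\tau g-vb)=0$.

Condition (N2) says that $t$ is invertible modulo the anchor. Neither condition involves the bracket, and Lemma 4 below shows that nondegeneracy does not depend on the choices.

A **quadratic Lie–Rinehart algebra** is a pair $(L,t)$ with $t$ nondegenerate and $[X,t]=0$ for all $X\in L$.

**Theorem 3.**

**(a)** *Every Courant algebroid $E$ determines a quadratic Lie–Rinehart algebra: $L=\Gamma(E)/\rho^*\Omega^1(M)$, and $t$ is the image of the inverse metric.*

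**(b)** *A quadratic Lie–Rinehart algebra $(L,t)$ determines an anchored pseudo-Euclidean bundle $E$, up to isomorphism. It comes from a Courant algebroid if and only if two successive obstructions vanish:*
$$\sigma(L,t)\in\mathfrak S=\frac{\ker(\Lambda^2E\otimes L\to E\otimes S^2L)}{\operatorname{im}\Lambda^3E},\qquad\operatorname{Pont}(L,t)\in H^4_{\mathcal F}.$$
*In that case the Courant algebroids over $(L,t)$, up to isomorphisms inducing the identity of $L$, form a torsor under $H^3_{\mathcal F}$.*

**(c)** *Suppose that near each point $\mathcal F$ is generated by finitely many vector fields that are real analytic in some chart. Suppose also that, for each $k\ge1$, the locus where their complexifications span a space of codimension at least $k$ has complex codimension at least $k$. Then $\mathfrak S=0$ and $\Omega^\bullet_{\mathcal F}=\Omega^\bullet(M)$. Thus the only obstruction lies in $H^4(M,\mathbb R)$, and the torsor is under $H^3(M,\mathbb R)$.*

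**(d)** *There is a quadratic Lie–Rinehart algebra on $\mathbb R^5$ with $H^4_{\mathcal F}=0$ and $\sigma\ne0$. It does not come from a Courant algebroid on any neighbourhood of the origin.*

Isomorphism classes over $\mathrm{id}_M$, with no identification of $L$ fixed, are the orbits of $\operatorname{Aut}(L,t)$ on the torsor in (b). Part (c) applies, for example, to the vector fields tangent to a closed submanifold, tangent to a normal crossing divisor, or vanishing to a given order at a point.

### Recovering the bundle

**Lemma 4.** *The tensor $t$ is nondegenerate if and only if some metric extension $E$ of $L$ by $W$ is a pseudo-Euclidean vector bundle whose inverse metric $t_E$ maps to $t$. This metric extension is unique up to isomorphism.*

*Proof.* Suppose $E$ exists, and put $\rho=ap$. Then $W=\rho^*\Omega^1(M)$. Contracting $(\rho\otimes1)t_E$ with a 1-form $\alpha$ gives $\rho^*\alpha\in W$, which proves (N1).

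Let $s:P\to E$ lift $q$, and put $g=s^*s$. The tensor $t_E-(s\otimes s)\tau$ lies in the kernel of $E\otimes E\to L\otimes L$. This kernel is the sum of the images of $\Omega^1(M)\otimes E$ and $E\otimes\Omega^1(M)$. In terms of operators,
$$1-s\tau s^*=\rho^*u+v'\rho$$
for some $u:E\to\Omega^1(M)$ and $v':\mathfrak X(M)\to E$. Compose with $p$ on the left and $s$ on the right, and lift $pv'$ to $v:\mathfrak X(M)\to P$. This gives (N2).

Conversely, assume (N1) and (N2), and let $E=E_g$. To a tensor $\sum e_j\otimes e_j'$ associate the operator $e\mapsto\sum\langle e'_j,e\rangle e_j$. Write $v=\sum x_j\otimes\alpha_j$ with $x_j\in P$ and $\alpha_j\in\Omega^1(M)$, and put
$$t_1=(s\otimes s)\tau+\sum_j(sx_j\otimes a^*\alpha_j+a^*\alpha_j\otimes sx_j).$$
Its operator $\Phi$ is self-adjoint. We have $p\Phi=p$ on $s(P)$ by (N2), and on $W$ by (N1). So $\nu=\Phi-1$ has image in $W$.

For $w\in W$ we have $\langle\nu w,e\rangle=\langle w,\nu e\rangle=0$, so $\nu w=0$ by (1). Hence $\nu^2=0$, and the operator of $t_2=t_1-(\nu\otimes1)t_1$ is $(1-\nu)(1+\nu)=1$. By the dual basis lemma, $E$ is finitely generated projective and its pairing is perfect, with inverse $t_2$. By the Serre–Swan theorem $E$ is a vector bundle, and $t_2$ maps to $t$.

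For uniqueness, let $(g,v)$ and $(g',v')$ both satisfy (N2). Write $\equiv$ for equality of maps $P\to P^*$ modulo maps of the form $b^*u+u'b$. Transposition preserves this relation. Since $g'$ maps $\ker q$ into $b^*\Omega^1(M)$ and $P$ is projective, $g'(1-\tau g-vb)=b^*u$ for some $u$. Thus $g'\equiv g'\tau g$. Likewise $g\equiv g\tau g'$, and transposing gives $g\equiv g'\tau g$.

So $g\equiv g'$, and symmetrizing gives $[g]=[g']$ in $N$. By the first part of the proof, the form of any extension as in the statement satisfies (N2). Lemma 1 now gives uniqueness. ∎

### Proof of (a) and (b)

Let $E$ be as in Lemma 4. Take $P=E$ and $s=\mathrm{id}$, so that $g$ is the metric. The metric identifies $Q$ with $L$ and $\widehat N$ with $S^2L$. Up to nonzero constants, (2) becomes the Koszul complex
$$\Lambda^3E\to\Lambda^2E\otimes L\to E\otimes S^2L.$$

The derivation $[x,\cdot]_P$ covers $[px,\cdot]$. It sends $t_E=g^{-1}$ to $-g^{-1}(\mathcal L_xg)g^{-1}$. Hence $[\mathcal L_xg]\in\widehat N$ corresponds to $-[px,t]$. So $[g]$ is invariant if and only if $t$ is.

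A Courant algebroid is a Courant extension by §2, so its class $[g]$ is invariant. With Lemma 4 this proves (a). By Lemma 4, the Courant algebroids over $(L,t)$ are exactly the Courant extensions with class $[g]$. Theorem 1 now gives (b), with $\sigma(L,t)=\sigma[g]$ and $\operatorname{Pont}(L,t)=\operatorname{Pont}[g]$. ∎

### Proof of (c)

Let $n=\dim M$. Let $\mathcal K=\Omega^\bullet(M)\otimes S(E)$ be the Koszul complex of $\rho^*:\Omega^1(M)\to E=S^1(E)$. Its zeroth homology is $S(L)$.

*Step 1: $\mathcal K$ has no higher homology.* By partitions of unity it suffices to prove this for germs at a point.

Any surjection from a finitely generated free module $P$ onto the germ of $\mathcal F$ gives such a Koszul complex over $S(P^*)$. Its acyclicity does not depend on the surjection. Indeed, for two surjections, their sum $P\oplus P'\to\mathcal F$ differs by an automorphism from either one extended by zero. Extending by zero only adjoins polynomial variables.

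We may therefore use analytic generators $X_j=\sum_\mu X_j^\mu\partial_\mu$. The complex is then the Koszul complex of the $n$ elements $\ell_\mu=\sum_jX_j^\mu y_j$.

Let $\mathcal O$ be the ring of holomorphic germs in $n$ variables. Let $\mathfrak P\subset\mathcal O[y]$ be a prime containing all $\ell_\mu$, and put $\mathfrak p=\mathfrak P\cap\mathcal O$. Let $n-k$ be the rank of $(X^\mu_j)$ over the fraction field $\kappa$ of $\mathcal O/\mathfrak p$. By hypothesis $\operatorname{ht}\mathfrak p\ge k$. The prime induced by $\mathfrak P$ in $\kappa[y]$ contains $n-k$ independent linear forms. Hence $\operatorname{ht}\mathfrak P\ge k+(n-k)=n$.

The ring $\mathcal O[y]$ is Cohen–Macaulay. In such a ring, the Koszul complex of $n$ elements generating an ideal of height $n$ has no higher homology [BH, §§1.6, 2.1]. The same then holds over the real analytic germs, whose complexification is $\mathcal O$. Finally, the ring of smooth germs is flat over the ring of real analytic germs [M, Ch. VI]. This proves Step 1.

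*Step 2.* Tensor $\mathcal K$ over $S(E)$ with the Koszul resolution $\Lambda E\otimes S(E)$ of $R$. The result is the differential graded algebra $\Lambda(\Omega^1(M)\oplus E)\otimes S(E)$. Both factors are projective resolutions, so there are quasi-isomorphisms
$$(\Omega^\bullet(M),0)\ \longleftarrow\ \Lambda(\Omega^1(M)\oplus E)\otimes S(E)\ \longrightarrow\ \Lambda E\otimes S(L).$$
They preserve weight, where every generator has weight one. Hence $H_k(\Lambda E\otimes S(L))\cong\Omega^k(M)$, concentrated in weight $k$.

The module $\mathfrak S$ is the weight-three part of $H_2$, so it vanishes. For $k\geq1$ the weight-$k$ part of $H_k$ is
$$\ker(\Lambda^kE\to\Lambda^{k-1}E\otimes L)=\Omega^k_{\mathcal F}.$$
Products of the cycles $(\alpha,-\rho^*\alpha)\in\Omega^1(M)\oplus E$ show that the isomorphism $\Omega^k(M)\to\Omega^k_{\mathcal F}$ is restriction of forms, up to sign. Restriction commutes with $d$, which proves (c). ∎

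### Proof of (d)

Use coordinates $x_1,x_2,z_1,z_2,z_3$ on $\mathbb R^5$. Let $A$ be the rank-two Lie algebroid with commuting frame $e_1,e_2$ and anchor
$$e_1\mapsto x_1\partial_{z_1}+x_2\partial_{z_2},\qquad e_2\mapsto x_1\partial_{z_2}+x_2\partial_{z_3}.$$
Let $y_1,y_2$ be the dual frame, and give $E=A\oplus A^*$ its standard pairing and anchor. Then $W=\rho^*\Omega^1(M)$ is generated by
$$\ell_1=x_1y_1,\qquad\ell_2=x_2y_1+x_1y_2,\qquad\ell_3=x_2y_2.$$
By Theorem 2(a), $U=\Gamma(A^*)/W$ is an $A$-module, with $\mathcal L_{e_j}y_k=0$. Put
$$c=x_1y_2=-x_2y_1\in U.$$
Every 2-form on $A$ is closed, because $A$ has rank two. So there is an abelian extension $L=\Gamma(A)\oplus U$ of Lie–Rinehart algebras with $[e_1,e_2]=c$.

The bundle $E$ is a metric extension of $L$. By Lemma 4,
$$t=\sum_j(e_j\otimes y_j+y_j\otimes e_j)$$
is nondegenerate. In $L\otimes L$ we have
$$c\otimes y_1=y_2\otimes x_1y_1=0,\qquad c\otimes y_2=-y_1\otimes x_2y_2=0.$$
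Hence $[e_1,t]=[e_2,t]=0$. Also $[y_j,t]=0$. By (N1), $[fX,t]=f[X,t]$, so $t$ is invariant and $(L,t)$ is quadratic. Since $\mathcal F$ has two generators, $\Omega^4_{\mathcal F}=0$.

Suppose $E$ had a pre-bracket near the origin. By (C1),
$$[e_1,e_2]=x_1y_2+f_1\ell_1+f_2\ell_2+f_3\ell_3$$
for smooth functions $f_\mu$. Since $A$ is isotropic, (C2) and (C3) force this section to be orthogonal to $e_1$ and $e_2$. That is,
$$f_1x_1+f_2x_2=0,\qquad(1+f_2)x_1+f_3x_2=0.$$
Differentiating the first equation in $x_2$ at the origin gives $f_2(0)=0$. Differentiating the second in $x_1$ gives $f_2(0)=-1$. This is a contradiction, so $\sigma(L,t)\neq0$ on every neighbourhood of the origin. ∎

Away from $\{x_1=x_2=0\}$ we have $U=0$, and $(L,t)$ comes from the standard Courant algebroid $A\oplus A^*$. The obstruction in this example is therefore supported exactly on the singular locus.
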